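# The boundary Harnack inequality for the p(x)-Laplacian in uniform domains: sharp conditions on the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary Harnack inequality for the $p(x)$-Laplacian was known in $C^{1,1}$ domains for Lipschitz exponents. We prove it in all uniform domains, also for operators with measurable coefficients, and determine exactly which concave moduli of continuity $\omega$ of the exponent are admissible. It holds for all positive solutions if and only if $\int_0\omega(t)\,dt/t<\infty$ and $\int_0dt/\omega(t)=\infty$. For solutions that do not vanish to infinite order, the first condition alone is necessary and sufficient. In Lipschitz domains, the quotient of two such $p(x)$-harmonic functions has a boundary limit.

## 1. Introduction

### Previous results

Adamowicz and Lundström [AL] proved that two positive $p(x)$-harmonic functions $u,v$ vanishing on a boundary portion are comparable there, provided the domain is $C^{1,1}$ and $p$ is Lipschitz. Their constant depends on the suprema of $u,v$ and on their values at an interior point $a$.

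For $C^{1,1}$ domains, $p\in C^1$ and $u(a)=v(a)$, Avelin and Julin [AJ] obtained the bound $u/v\le C\max\{u(a)^{Cr},u(a)^{-Cr}\}$ at scale $r$. They also proved a Carleson estimate in Lipschitz domains. See [LOS] for later work in smooth domains. These boundary Harnack inequalities rest on barriers, which require tangent balls and a derivative of $p$.

For constant $p$, Lewis and Nyström [LN1, LN2] proved the inequality, and Hölder continuity of $u/v$, in Lipschitz domains. Hara [H] recently proved the inequality in uniform domains for homogeneous monotone operators. His proof uses that $tv$ is a solution whenever $v$ is, and he shows that the result can fail without homogeneity. For variable $p$, the function $tv$ is in general not a solution.

### Setting

Let $n\ge2$ and $p:\mathbb R^n\to[p_-,p_+]\subset(1,\infty)$, with $|p(x)-p(y)|\le\omega(|x-y|)$. The *modulus* $\omega$ is continuous, concave and nondecreasing, with $\omega(0)=0$. We consider the Dini and Osgood conditions
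$$\text{(D)}\quad D(r):=\int_0^r\frac{\omega(t)}t\,dt<\infty,\qquad\qquad\text{(O)}\quad\int_0^1\frac{dt}{\omega(t)}=\infty .$$
The moduli $t$ and $t\log(1/t)$ satisfy both. Hölder moduli satisfy (D), and $(\log\frac1t)^{-s}$ satisfies (D) exactly when $s>1$.

A *solution* is a continuous $W^{1,p(\cdot)}_{loc}$ weak solution of $\operatorname{div}A(x,\nabla u)=0$. Here $A$ is measurable in $x$, continuous in $\xi$, and satisfies
$$\begin{gathered}A(x,t\xi)=t^{p(x)-1}A(x,\xi)\ \ (t>0),\qquad |A(x,\xi)|\le\Lambda|\xi|^{p(x)-1},\\ (A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\ge\Lambda^{-1}(|\xi|+|\xi'|)^{p(x)-2}|\xi-\xi'|^2 .\end{gathered}\tag{1}$$
The $p(x)$-Laplacian is the case $A=|\xi|^{p(x)-2}\xi$.

Let $\Omega\subsetneq\mathbb R^n$ be a uniform domain with constant $M\geq 1$, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Thus any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $M|x-y|$, and at each point $x'$ of the curve the shorter of the two subarcs has length at most $Md(x')$. Bounded Lipschitz domains and NTA domains are uniform. We only use curves joining points near the boundary point under consideration, so local uniformity would suffice.

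For $z\in\partial\Omega$ and $0<r<\operatorname{diam}\Omega/4$, write $\Omega_r=\Omega\cap B(z,r)$. Fix $a=a_r\in\Omega_r$ with $d(a)\ge r/(2M)$; such a point exists by uniformity. Put $K=10M$.

A function $u$ on $\Omega_R$ has *zero boundary values* if $\eta u\in W_0^{1,p(\cdot)}(\Omega_R)$ for all $\eta\in C_c^\infty(B(z,R))$. Positive solutions that vanish continuously on $\partial\Omega\cap B(z,R)$ have this property, by Caccioppoli's inequality for $(u-\varepsilon)_+$. Let $\mathcal P(z,R)$ be the set of bounded positive solutions in $\Omega_R$ with zero boundary values. Set
$$H(u)=H_{z,r}(u)=\Big|\log\frac{u(a)}r\Big|+\log\frac{\sup_{\Omega_{Kr}}u}{u(a)} .$$
Unless stated otherwise, constants are *structural*: they depend only on $n,p_\pm,\Lambda,M$.

### New results

**Theorem 1.** Assume (D). There are structural $\varepsilon_0,C>0$ such that, if $u,v\in\mathcal P(z,Kr)$ and $D(r)+\omega(r)(H(u)+H(v))\le\varepsilon_0$, then
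$$\Big|\log\frac{u(x)}{v(x)}-\log\frac{u(a)}{v(a)}\Big|\le C+C\,D(r)\Big|\log\frac{u(a)}{v(a)}\Big|\qquad(x\in\Omega_r).$$

**Theorem 2.** Assume (D) and (O), and let $u,v\in\mathcal P(z,Kr)$.

(a) If $r\le S$, $u,v\le S$ and $u(a),v(a)\ge1/S$, then $1/C'\le u/v\le C'$ in $\Omega_r$, where $C'=C'(n,p_\pm,\Lambda,M,\omega,S)$.

(b) If $\omega(t)=Lt$ and $Lr$ is below a structural constant, then
$$\Big|\log\frac{u(x)}{v(x)}-\log\frac{u(a)}{v(a)}\Big|\le C+CLr\,(H(u)+H(v))\qquad(x\in\Omega_r).$$

Part (a) extends the boundary Harnack inequality of [AL] from $C^{1,1}$ to uniform domains, with more general exponents and operators. Part (b) is a bound of the type found in [AJ], although ours also involves the suprema of $u$ and $v$.

Call $u$ *flat at $z$* if $u(x)=O(|x-z|^N)$ for every $N$.

**Theorem 3.** Assume (D), and suppose that neither of $u,v\in\mathcal P(z,R)$ is flat at $z$.

(a) For all sufficiently small $r$, we have $\sup_{\Omega_r}u/v\le C\inf_{\Omega_r}u/v$ with $C$ structural.

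(b) If $A=|\xi|^{p(x)-2}\xi$ and $\Omega$ is a Lipschitz domain near $z$, then $u/v$ has a finite positive limit at $z$.

Under (D) and (O), no function in $\mathcal P(z,R)$ is flat; see (9) below. Both conditions are sharp, already for the $p(x)$-Laplacian in a half-space, where $u=x_n$ is a solution for every exponent.

**Theorem 4.** Let $\Omega=\{x_n>0\}$ and $A=|\xi|^{p(x)-2}\xi$, and let $\omega$ be any modulus.

(a) If (D) fails, there are a log-Hölder exponent with modulus $\omega$, a radius $R>0$ and $v\in\mathcal P(0,R)$ such that $v\geq x_n$ and $v(x)/x_n\to\infty$ as $x\to0$.

(b) If (O) fails, there are a Hölder exponent with modulus $\omega$, a radius $R>0$ and $v\in\mathcal P(0,R)$ such that $v=O(x_n^N)$ for every $N$. For this exponent the strong minimum principle fails as well.

**Method.** For constant $p$, a De Giorgi iteration over the sets $\{u>tv\}$, combined with a bound on the volume of boundary layers, is the method of [H]. For variable $p$ an error term appears that is linear in the energy, so the usual superlinear iteration does not close. We show that raising $\log t$ by about $\rho+\omega(\rho)|\log t|$ still halves the energy, where $\rho$ is a small power of the current energy bound. These increments are summable under (D). Condition (O) serves only to exclude flat solutions.

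## 2. Preliminaries

In Sections 2–4 we assume (D). We write $B_s=B(0,s)$ and $p=p(x)$. Concavity and monotonicity of $\omega$ give
$$\omega(kr)\le k\omega(r)\ \ (k\ge1),\qquad\omega(r)\le D(r),\qquad\omega(\rho)\log(r/\rho)\le D(r)\ \ (\rho\le r).\tag{2}$$
In particular $\omega(r)|\log r|\le2D(\sqrt r)\to0$ as $r\to0$. So $p$ is locally log-Hölder, and smooth functions are dense in the Sobolev spaces we use [DHHR].

**Scaling.** If $u$ is a solution, then $u(x_0+\rho y)/m$ solves the equation with
$$\tilde A(y,\xi)=(m/\rho)^{p(x_0+\rho y)-p(x_0)}A(x_0+\rho y,\xi).\tag{3}$$
The new exponent has modulus $\omega(\rho\,\cdot)$, whose Dini integral over $(0,1)$ is $D(\rho)$. If $\omega(4\rho)|\log(m/\rho)|\le1$, then $\tilde A$ satisfies (1) in $B_4$ with constant $e\Lambda$.

The next lemma is Moser's method for variable exponents, as in [Al, W]. We recall the proof to show how the constants arise.

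**Lemma 5.** Let $D(1)\le1$, and let $U\ge1$ on $B_4$ be bounded, with $\omega(1)\log\sup U\le1$.

(a) If $U$ is a solution in $B_4$, then $\sup_{B_1}U\le C_H\inf_{B_1}U$.

(b) Let $u$ be a solution in $\Omega\cap B_4$ such that $(u-1)_+$ has zero boundary values, and let $U=\max\{u,1\}$, extended by $1$. Then $\sup_{B_3}U^\gamma\le C_\gamma\int_{B_4}U^\gamma$ for each $\gamma>0$.

*Proof.* Let $\zeta$ be a cutoff function in a ball $B\subset B_4$, and put $q=\inf_Bp$, $\bar q=\sup_Bp$. In case (a), test with $\zeta^{p_+}U^\beta$, $\beta\ne0$. In case (b), test with $\zeta^{p_+}(U^\beta-1)$, $\beta>0$. Young's inequality and the bounds $|\nabla U|^q\le1+|\nabla U|^p$ and $U^p\le CU^q$ give
$$\int\zeta^{p_+}U^{\beta-1}|\nabla U|^q\le C(1+|\beta|^{-p_+})(1+\|\nabla\zeta\|_\infty)^{\bar q}\int_{\operatorname{supp}\zeta}U^{\beta-1+q}.$$

Take $B=B_4$. Moser's iteration with the constant exponent $q$, and the usual interpolation to small powers, give $\sup_{B_s}U^\gamma\le C_{\gamma,s,s'}\int_{B_{s'}}U^\gamma$ for $s<s'\le4$ and $\gamma>0$. This proves (b). In case (a), the values $\beta<1-q$ give the same bound for $\gamma<0$.

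Finally take $\beta=1-q$ on balls $B$ of arbitrary radius $\rho$. Since $\rho^{q-\bar q}\le C$ by (2), Poincaré's inequality bounds $\log U$ in BMO locally. The John–Nirenberg lemma then yields (a). ∎

**Lemma 6.** There are structural $\varepsilon_1,C_0$ with the following property. If $0<u\le S$ is a solution in $B(x,4\rho)$ and
$$D(\rho)+\omega(\rho)\Big(\Big|\log\frac{u(x)}\rho\Big|+\log\frac S{u(x)}\Big)\le\varepsilon_1,$$
then $|\log(u(y)/u(x))|\le C_0$ for $|y-x|\le\rho$.

*Proof.* Let $C_H$ correspond to $e\Lambda$, and put $m=u(x)/(2C_H)$. For small $\varepsilon_1$, Lemma 5(a) applies to $U=1+u(x+\rho\,\cdot)/m$. Since $U(0)=1+2C_H$, we get $2\le U\le C_H(1+2C_H)$ on $B_1$. ∎

**Lemma 7.** There is a structural $\varepsilon_2>0$ with the following property. Let $u$ be a bounded positive solution in $\Omega_{Kr}$. Suppose $\lambda_0,\dots,\lambda_J\in(0,r]$ satisfy $\sum\lambda_j>5Mr$ and
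$$D(\lambda_j)+\omega(\lambda_j)\big(H(u)+j+\log(r/\lambda_j)\big)\le\varepsilon_2\qquad(0\le j\le J).\tag{4}$$
Then $|\log(u(x)/u(a))|\le C\big(1+J+\log(4r/d(x))\big)$ for $x\in\Omega_{4r}$.

*Proof.* Let $\Gamma:[0,\ell]\to\Omega$ be a uniform curve from $x$ to $a$, parametrized by arclength. Then $\ell\le5Mr$ and $B(\Gamma(s),d(\Gamma(s))/2)\subset\Omega_{Kr}$. On the first half of the curve, $s+d(x)\le(2M+1)d(\Gamma(s))$. On the second half, $d(a)\le(M+1)d(\Gamma(s))$. Hence there is $\kappa=\kappa(M)>0$ with
$$d(\Gamma(s))\ge8\kappa(s+d(x)).$$

We walk from $a$ to $x$. Put $s_0=\ell$, $\sigma_j=s_j+d(x)$ and $s_{j+1}=(s_j-\rho_j)_+$, and stop when $s_j=0$. Take $\rho_j=\lambda_j$ until the first index $j_0$ with $\kappa\sigma_{j_0}\le\lambda_{j_0}$. From then on take $\rho_j=\kappa\sigma_j$.

Since $\sum\lambda_j>\ell$, either the walk ends within $J+1$ steps or $j_0\le J$. The second phase has at most $1+\kappa^{-1}\log(9Mr/d(x))$ steps. It therefore suffices to check that Lemma 6 applies at every step.

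If it applies at the first $j$ steps, then $|\log(u(\Gamma(s_j))/u(a))|\le C_0j$. The quantity in Lemma 6 at the next step is then at most
$$D(\rho_j)+\omega(\rho_j)\big(H(u)+2C_0j+\log(r/\rho_j)\big).$$
In the first phase this is at most $C\varepsilon_2$ by (4). In the second phase $\kappa(j-j_0)\le\log(\lambda_{j_0}/\rho_j)$, so by (4) and (2) it is at most $C\varepsilon_2+CD(\lambda_{j_0})\le C\varepsilon_2$. Choose $\varepsilon_2$ with $C\varepsilon_2\le\varepsilon_1$. ∎

**Corollary 8.** There are structural $\varepsilon_3,N,C>0$ and $\gamma\in(0,1]$ such that every bounded positive solution in $\Omega_{Kr}$ with $D(r)+\omega(r)H(u)\le\varepsilon_3$ satisfies:

1. $C^{-1}(d/r)^N\le u/u(a)\le C(r/d)^N$ in $\Omega_{4r}$;
2. $|\{x\in\Omega_{4r}:u<\sigma u(a)\}|\le C\sigma^\gamma r^n$ for all $\sigma>0$;
3. $\sup_{\Omega_{3r}}u\le Cu(a)$, provided $(u-u(a))_+$ has zero boundary values.

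*Proof.* Part 1 is Lemma 7 with $\lambda_j=r$ and $J=\lceil5M\rceil$.

The points $a_\rho$ show that $\partial\Omega$ is porous. That is, for some $k=k(n,M)$, whenever a cube of side at most $r$ is divided into $k^n$ equal subcubes, one of them misses $\partial\Omega$. Iterating gives
$$|\{x\in\Omega_{4r}:d(x)<\delta r\}|\le C\delta^\theta r^n,\qquad\theta=\theta(n,M)>0.$$
Together with part 1, this gives part 2. It also gives $\int_{\Omega_{4r}}(u/u(a))^{\theta/(2N)}\le Cr^n$. Part 3 now follows from Lemma 5(b), after scaling with $m=u(a)$ and $\rho=r$. ∎

## 3. The iteration

**Proposition 9.** Let $u,v\in\mathcal P(0,3)$. Suppose that $u\le1$ and $|\{x\in\Omega\cap B_3:u<\sigma\}|\le C_*\sigma^\gamma$ for all $\sigma>0$, where $0<\gamma\le1$. For each $\delta\in(0,1)$ there is $\varepsilon>0$ such that, if $t>0$ satisfies
$$D(1)+\omega(1)|\log t|\le\varepsilon\qquad\text{and}\qquad|\{u>tv\}|\le\varepsilon,$$
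then
$$u\le t\exp\big(\delta+CD(1)|\log t|\big)\,v\quad\text{in }\Omega\cap B_1 .$$
Here $C$ depends only on $n,p_\pm,\Lambda,C_*,\gamma$, and $\varepsilon$ depends only on these and $\delta$.

Extend $u,v$ by zero to $B_3$. For any $t>0$ put
$$E_t=\{u>tv\},\qquad w_t=(u-tv)_+,\qquad G_t=|\nabla u|+t|\nabla v|,$$
$$Y(t,s)=\int_{E_t\cap B_s}G_t^{p},\qquad I(t,s)=\int_{B_s}w_tG_t^{p-1}.$$
Both $w_t$ and $w_t^2/u$ are Lipschitz functions of $(u,v)$ and lie between $0$ and $u$. Multiplied by a Lipschitz cutoff, they are therefore admissible test functions.

**Lemma 10.** Let $0<h\le1$, $1\le s-\rho<s\le2$ and $\omega(\rho)|\log t|\le1$. Then, with $C_1=C_1(n,p_\pm,\Lambda)\ge1$,
$$h^2\,Y(te^h,s-\rho)\le C_1\big(\omega(\rho)^2|\log t|^2\,Y(t,s)+\rho^{-1}I(t,s)\big).\tag{5}$$

*Proof.* We drop the index $t$ and the arguments $(t,s)$, and write $V=tv$ and $\mu=\omega(\rho)|\log t|$. Let $0\le\eta\le1$ be a cutoff with $\eta=1$ on $B_{s-\rho}$, $\eta=0$ outside $B_s$, and $|\nabla\eta|\le1/\rho$. Put $\vartheta=w/u\in[0,1]$ and
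$$Q=\int_E\eta\,G^{p-2}|\nabla w|^2,\qquad X=\int_E\eta\,\vartheta^2G^p.$$
The first integrand is taken to be zero where $G=0$. Both integrals are at most $Y<\infty$.

*Step 1: estimate of $Q$.* Let $\bar p$ be a mollification of $p$ at scale $\rho$, so that $|\bar p-p|\le\omega(\rho)$ and $|\nabla\bar p|\le C\omega(\rho)/\rho$. By (1),
$$t^{\bar p-1}A(x,\nabla v)=b\,A(x,\nabla V),\qquad b=t^{\bar p-p},\qquad|b-1|\le2\mu .$$
Test the equation for $u$ with $\eta w$ and the equation for $v$ with $t^{\bar p-1}\eta w$. Subtracting gives
$$\begin{aligned}\int\eta\,\big(A(x,\nabla u)-A(x,\nabla V)\big)\cdot\nabla w={}&\int\eta(b-1)A(x,\nabla V)\cdot\nabla w\\&-\int w\big(A(x,\nabla u)-bA(x,\nabla V)\big)\cdot\nabla\eta\\&+\log t\int\eta\,w\,b\,A(x,\nabla V)\cdot\nabla\bar p .\end{aligned}$$
By (1) and the Cauchy–Schwarz inequality, $Q\le C\mu Y^{1/2}Q^{1/2}+CI/\rho$. Hence
$$Q\le C\mu^2Y+CI/\rho .$$

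*Step 2: estimate of $X$.* Test the equation for $u$ with $\eta w^2/u$. Since $\nabla(w^2/u)=2\vartheta\nabla w-\vartheta^2\nabla u$, we get
$$\int\eta\vartheta^2|\nabla u|^p\le C\int\eta\vartheta G^{p-1}|\nabla w|+CI/\rho\le CX^{1/2}Q^{1/2}+CI/\rho .$$
On $E$ we have $G\le2|\nabla u|+|\nabla w|$, so either $|\nabla u|\ge G/4$ or $|\nabla w|\ge G/2$. Thus $G^p\le C|\nabla u|^p+4G^{p-2}|\nabla w|^2$ on $E$. It follows that
$$X\le CQ+CI/\rho\le C\mu^2Y+CI/\rho .$$
On $E_{te^h}$ we have $\vartheta\ge1-e^{-h}\ge h/2$ and $G_{te^h}\le eG$. This proves (5). ∎

Distinguishing the cases $w_t\le\sigma G_t$ and $w_t>\sigma G_t$, we also have
$$I(t,s)\le\sigma Y(t,s)+\sigma^{1-p_+}\int_{B_s}w_t^p\qquad(0<\sigma\le1).\tag{6}$$

Set $\beta=\gamma/(8p_+)$, $\alpha=\beta/(8np_+)$ and $q=\inf_{B_2}p$. Taking $\varepsilon$ small, we may assume $p-q\le\beta/(2n)$ in $B_2$.

**Lemma 11.** There is $y_*=y_*(n,p_\pm,\Lambda,C_*,\gamma)\in(0,1)$ with the following property. Let $0<y\le y_*$, $\rho=y^\alpha$ and $1+\rho\le s\le2$. Suppose that $t>0$ satisfies
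$$Y(t,s)\le y,\qquad|E_t\cap B_s|\le y^\beta,\qquad h:=\rho+2C_1^{1/2}\omega(\rho)|\log t|\le1 .$$
Then $Y(te^h,s-\rho)\le y/2$ and $|E_{te^h}\cap B_s|\le(y/2)^\beta$.

*Proof.* Pointwise, $G_t^q\le y+y^{-\beta/(2n)}G_t^p$. Hence $\int_{B_s}|\nabla w_t|^q\le2y^{1-\beta/(2n)}$. For small $y_*$, the function $w_t$ vanishes on at least half of $B_s$. Since $w_t\le1$, the Sobolev–Poincaré inequality gives
$$\int_{B_s}w_t^p\le\int_{B_s}w_t^q\le C|E_t\cap B_s|^{q/n}\int_{B_s}|\nabla w_t|^q\le Cy^{1+\beta/(2n)}=Cy^{1+4\alpha p_+}.\tag{7}$$
Taking $\sigma=y^{4\alpha}$ in (6) gives $I(t,s)\le Cy^{1+4\alpha}$. By (5) and the definition of $h$,
$$Y(te^h,s-\rho)\le\frac y4+C\rho^{-3}y^{1+4\alpha}=\frac y4+Cy^{1+\alpha}.$$

On $E_{te^h}$ we have $w_t\ge\rho u/2$. Split this set according to whether $u<\sigma$, now with $\sigma=y^{1/(4p_+)}$. By (7),
$$|E_{te^h}\cap B_s|\le C_*\sigma^\gamma+C(\rho\sigma)^{-p_+}y\le C_*y^{2\beta}+Cy^{1/2}.$$
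Both conclusions follow if $y_*$ is small. ∎

*Proof of Proposition 9.* **Starting the iteration.** Let $\eta=\zeta^{p_+}$, where $\zeta\in C_c^\infty(B_3)$ is a cutoff equal to $1$ on $B_2$. Then $|\nabla\eta|\le C\eta^{1-1/p}$. Testing the equation for $u$ with $\eta u$ gives $\int\eta|\nabla u|^p\le C$.

Next test the equation for $v$ with $t^{p(0)-1}\eta w_t$. Since $t^{p(0)-p}$ is comparable to $1$ in $B_3$,
$$\int_{E_t}\eta|t\nabla v|^p\le C\int_{E_t}|t\nabla v|^{p-1}(\eta|\nabla u|+|\nabla\eta|).$$
Young's inequality gives $Y(t,2)\le C$. Then (6) with $\sigma=\varepsilon^{1/p_+}$ gives $I(t,2)\le C\varepsilon^{1/p_+}$.

Put $y_k=2^{-k}y_0$ and $\rho_k=y_k^\alpha$, where $y_0\le y_*$ is so small that $\sum\rho_k\le\delta/4$. Put $t_0=te^{\delta/4}$ and $s_0=3/2$. If $\varepsilon$ is small in terms of $\delta$ and $y_0$, then (5) and the hypothesis give
$$Y(t_0,s_0)\le C\delta^{-2}(\varepsilon^2+\varepsilon^{1/p_+})\le y_0,\qquad|E_{t_0}|\le\varepsilon\le y_0^\beta .$$

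**Iterating.** Define
$$h_k=\rho_k+2C_1^{1/2}\omega(\rho_k)|\log t_k|,\qquad t_{k+1}=t_ke^{h_k},\qquad s_{k+1}=s_k-\rho_k>1 .$$
Since $\rho_k\le2^{-\alpha k}$, we have $\sum\omega(\rho_k)\le CD(1)$. Moreover,
$$|\log t_{k+1}|\le(1+C\omega(\rho_k))|\log t_k|+\rho_k.$$
It follows that $|\log t_k|\le C(1+|\log t|)$ for all $k$. Consequently $h_k\le\frac14+C\varepsilon\le1$, and
$$\sum_kh_k\le\delta/4+CD(1)(1+|\log t|).\tag{8}$$

By Lemma 11 and induction, $Y(t_k,s_k)\le y_k$ and $|E_{t_k}\cap B_{s_k}|\le y_k^\beta$ for all $k$. Let $t_\infty=\lim t_k$. The open set $E_{t_\infty}\cap B_1$ has measure zero, so it is empty. For small $\varepsilon$, (8) gives $t_\infty\le t\exp(\delta+CD(1)|\log t|)$. ∎

## 4. Proofs of Theorems 1–3

**Proof of Theorem 1.** Let $m=\sup_{\Omega_{3r}}u$. By Corollary 8, $u(a)\le m\le Cu(a)$. The functions $\tilde u=u(z+r\,\cdot)/m$ and $\tilde v=v(z+r\,\cdot)/m$ solve the same equation (3), with constant $e\Lambda$ if $\varepsilon_0$ is small. By Corollary 8, $\tilde u$ satisfies the hypotheses of Proposition 9 with structural $C_*,\gamma$. Let $\varepsilon$ correspond to $\delta=1/2$.

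Put $t=Tu(a)/v(a)$ with $T\ge1$. On $\{u>tv\}\cap\Omega_{3r}$ we have $v<Cv(a)/T$. By Corollary 8 for $v$,
$$|\{\tilde u>t\tilde v\}\cap B_3|\le CT^{-\gamma}\le\varepsilon$$
for a structural $T$. Also $|\log t|\le\log T+H(u)+H(v)$, so $D(r)+\omega(r)|\log t|\le\varepsilon$ if $\varepsilon_0$ is small.

Proposition 9 now gives the upper bound for $u/v$. Interchanging $u$ and $v$ gives the lower bound. ∎

**Proof of Theorem 2(a).** Here constants may depend on $\omega$ and $S$. We have $H(u),H(v)\le3\log S+|\log r|$. So Theorem 1 gives the result when $r\le r_1$, for some $r_1>0$.

Let $r_1\le r\le S$. Then $H(u),H(v)\le H_*$ for a constant $H_*$. Choose $\rho_*\in(0,r_1]$ such that
$$D(\rho)+\omega(\rho)(H_*+\log(S/\rho))\le\varepsilon_2/2\qquad(0<\rho\le\rho_*).$$
Let $\lambda_j$ be the largest $\rho\le\rho_*$ with $j\omega(\rho)\le\varepsilon_2/2$. Then (4) holds for every $j$, and by (O),
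$$\sum_{j\ge0}\lambda_j=\int_0^{\rho_*}\#\{j\ge0:j\omega(\rho)\le\varepsilon_2/2\}\,d\rho\ge\frac{\varepsilon_2}2\int_0^{\rho_*}\frac{d\rho}{\omega(\rho)}=\infty .$$
Choose $J$ with $\sum_{j\le J}\lambda_j>5MS$. Lemma 7 gives
$$|\log u|+|\log v|\le C'(1+|\log d|)\quad\text{in }\Omega_{4r}.\tag{9}$$

Hence $H_{z',r'}(u)+H_{z',r'}(v)\le C'(1+|\log r'|)$ for all $z'\in\partial\Omega\cap B(z,2r)$ and $r'\le r_1/2$. Fix $r'$ so small that Theorem 1 applies at every such $(z',r')$. It bounds $|\log(u/v)|$ at the points of $\Omega_r$ where $d<r'$. At the remaining points use (9). ∎

**Proof of Theorem 2(b).** Let $H=H(u)+H(v)$ and $\lambda=cr/(1+LrH)$, where $c=\frac12\min\{1,\varepsilon_0,\varepsilon_2\}$. Take $\lambda_j=\lambda$ and $J=\lceil5Mr/\lambda\rceil$. The left side of (4) is at most $c+CLr$, which is at most $\varepsilon_2$ when $Lr$ is small. By Lemma 7,
$$\Big|\log\frac u{u(a)}\Big|+\Big|\log\frac v{v(a)}\Big|\le\frac{Cr}\lambda\quad\text{on }\Omega_{4r}\cap\{d\ge\lambda/(2M)\}.\tag{10}$$
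For $z'\in\partial\Omega\cap B(z,2r)$ it follows that
$$L\lambda\big(1+H_{z',\lambda}(u)+H_{z',\lambda}(v)\big)\le L\lambda(H+Cr/\lambda)\le c+CLr\le\varepsilon_0 .$$
By Theorem 1, the oscillation of $\log(u/v)$ on $\Omega\cap B(z',\lambda)$ is at most $C$. Combine this with (10) and $r/\lambda=(1+LrH)/c$. ∎

**Proof of Theorem 3(a).** Since $u$ is not flat, there are $k$ and arbitrarily small $r$ with $\sup_{\Omega_r}u\ge r^k$. The solution $u+r^{k+1}$ has $H=O(|\log r|)$. So part 3 of Corollary 8 applies to it for small $r$, and gives $r^k\le C(u(a_r)+r^{k+1})$. Thus $u(a_r)\ge r^{k+1}$ for arbitrarily small $r$.

Applying part 1 of Corollary 8 to $u$ at one such radius, we get $u\ge c\,d^N$ near $z$, for some $c=c(u)>0$. The same holds for $v$. Therefore
$$H_{z,r}(u)+H_{z,r}(v)=O(|\log r|)\qquad(r\to0),\tag{11}$$
and Theorem 1 applies for all small $r$. One application shows that $\log(u/v)$ is bounded near $z$. Hence $D(r)|\log(u(a_r)/v(a_r))|\le1$ for all small $r$, and a second application proves (a). ∎

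**Proof of Theorem 3(b).** We use the following theorem of Lewis and Nyström [LN2]. Let $p_0\in(1,\infty)$ be constant, let $\Omega'$ be a Lipschitz domain, and let $0\in\partial\Omega'$. Suppose that $\Omega'$ coincides with an epigraph in $B_{4R}$, and that $U,V$ are positive and $p_0$-harmonic in $\Omega'\cap B_{4R}$ and vanish continuously on $\partial\Omega'\cap B_{4R}$. Then
$$\Big|\log\frac{U(x)}{V(x)}-\log\frac{U(y)}{V(y)}\Big|\le C\Big(\frac{|x-y|}R\Big)^{\alpha'}\qquad(x,y\in\Omega'\cap B_{R/C}),$$
where $C,\alpha'>0$ depend only on $n$, $p_0$ and the Lipschitz constant. Letting $R\to\infty$ shows that two such functions on an entire Lipschitz epigraph are proportional.

Let $r_i\to0$, $m_i=u(a_{r_i})$ and $p_0=p(z)$. Put $u_i=u(z+r_i\,\cdot)/m_i$ and $v_i=v(z+r_i\,\cdot)/m_i$, extended by zero. By (3) and (11), they solve equations with $A_i=b_i|\xi|^{p_i-2}\xi$, where $b_i\to1$ and $p_i\to p_0$ locally uniformly. Along a subsequence, the rescaled domains $\Omega^i$ converge to a Lipschitz epigraph $\Omega^\infty$.

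Fix $R\geq 1$. For large $i$, Corollary 8 at scale $Rr_i$ and Caccioppoli's inequality give
$$c_R\operatorname{dist}(\cdot,\partial\Omega^i)^N\le u_i\le C_R\ \text{ in }\Omega^i\cap B_R,\qquad\int_{B_R}|\nabla u_i|^{p_i}\le C_R .$$
After passing to a further subsequence:

- $u_i\to u_\infty$ a.e. and in $L^s_{loc}$ for all finite $s$;
- $\nabla u_i\rightharpoonup\nabla u_\infty$ in $L^s_{loc}$ for $1<s<p_0$;
- $A_i(\cdot,\nabla u_i)\rightharpoonup\chi$ in $L^s_{loc}$ for $1<s<p_0'$.

The resulting bounds are uniform in $s$, so $\nabla u_\infty\in L^{p_0}_{loc}$ and $\chi\in L^{p_0'}_{loc}$. Also $\operatorname{div}\chi=0$ in $\Omega^\infty$.

We identify $\chi$ by Minty's argument. For $\xi\in\mathbb R^n$ and $0\le\eta\in C_c^\infty(\Omega^\infty)$, monotonicity and the equation give
$$\int\eta A_i(y,\xi)\cdot(\nabla u_i-\xi)\le-\int(u_i-\xi\cdot y)A_i(y,\nabla u_i)\cdot\nabla\eta .$$
The right side tends to $-\int(u_\infty-\xi\cdot y)\chi\cdot\nabla\eta=\int\eta\chi\cdot(\nabla u_\infty-\xi)$. Hence, a.e. in $\Omega^\infty$, we have $(\chi-|\xi|^{p_0-2}\xi)\cdot(\nabla u_\infty-\xi)\ge0$ for all $\xi$. This forces $\chi=|\nabla u_\infty|^{p_0-2}\nabla u_\infty$.

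So $u_\infty$ is positive and $p_0$-harmonic in $\Omega^\infty$. It vanishes a.e. outside $\Omega^\infty$, so it has zero trace and therefore vanishes continuously on the Lipschitz boundary. By (a), $v_i$ is comparable to $u_i$, so the same argument produces a limit $v_\infty$. By [LN2], $u_\infty=\tau v_\infty$ for some $\tau\in(0,\infty)$.

Fix $\delta\in(0,1)$. Then $|\{u_i>\tau e^\delta v_i\}\cap B_3|\to0$. After dividing $u_i$ and $v_i$ by one fixed constant, Proposition 9 applies for large $i$ with $t=\tau e^\delta$. Since $D(r_i)\to0$, it gives $u\le\tau e^{3\delta}v$ in $\Omega_{r_i}$ for large $i$. Thus $\limsup_{x\to z}u/v\le\tau$. Interchanging $u$ and $v$ gives $\liminf_{x\to z}u/v\ge\tau$. ∎

## 5. Proof of Theorem 4

Where $p$ is locally Lipschitz, $U\in C^{1,1}_{loc}$ and $\nabla U\ne0$, we have $\operatorname{div}(|\nabla U|^{p-2}\nabla U)=|\nabla U|^{p-2}\mathcal LU$ a.e. and in the weak sense. Here
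$$\mathcal LU=\Delta U+(p-2)\langle D^2U\,\nu,\nu\rangle+(\nabla p\cdot\nabla U)\log|\nabla U|,\qquad\nu=\nabla U/|\nabla U|.$$
Write $B_R^+=B_R\cap\{x_n>0\}$. Dirichlet problems are solved by minimizing $\int|\nabla v|^p/p$. Both exponents below are log-Hölder, so the solutions we construct are continuous up to the boundary [AK].

### (a) Failure of the Dini condition

**The exponent.** For $s\ge1$ let $g(s)=\min\{\omega(e^{-s}),1/s\}$. This function is nonincreasing, and $g(s+1)\ge g(s)/e$. Also $\int^\infty g=\infty$. Otherwise $sg(s)\to0$, so $g(s)=\omega(e^{-s})$ for large $s$, and (D) would hold.

Let $\delta(s)=c_0\int g(s+\sigma)\phi(\sigma)\,d\sigma$, where $0\le\phi\in C_c^\infty(0,1)$ has integral $1$ and $0<c_0\le1/2$. Then
$$0<\delta\le c_0g,\qquad\delta'\le0,\qquad|\delta'|+|\delta''|\le C\delta,\qquad\int^\infty\delta=\infty .$$
Put $s=\log(1/|x|)$, $\theta=x_n/|x|$ and $R=e^{-s_0}$, with $s_0$ large. On $\overline B_R$ define
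$$p(x)=2+\delta(s)\theta,\qquad p(0)=2.$$
Then $|p-2|\le\delta$ and $|\nabla p|\le C\delta/|x|$.

Let $|y|\le|x|$. Use the first bound if $|x-y|\ge|x|/2$, and the second otherwise. By concavity of $\omega$, this gives $|p(x)-p(y)|\le Cc_0\,\omega(|x-y|)$. So $p$ has modulus $\omega$ if $c_0$ is small. Since $\delta\le1/s$, the same argument shows that $p$ is log-Hölder. Extend $p$ to $\mathbb R^n$ by composing with the nearest-point projection onto $\overline B_R$.

**A subsolution.** For $0<c\le1$ and $F_0\ge2$, put
$$F(s)=F_0\exp\Big(c\int_{s_0}^s\delta\Big),\qquad\Phi=\delta F,\qquad U=x_n\big(F+(1-\theta)\Phi\big)\quad\text{in }B_R^+ .$$
Then $F'=c\Phi$ and $|\Phi'|+|\Phi''|\le C\Phi$. Here and below, constants are independent of $c$, $F_0$ and $s_0$. Direct computation gives
$$|x|\Delta U=\theta(F''-nF')+\theta(1-\theta)(\Phi''-n\Phi')+\big(n-1-(n+1)(1-\theta^2)\big)\Phi .$$
Fix $c$ so small that $|F''-nF'|\le\Phi/2$. Then, for some $C_2=C_2(n)>0$,
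$$|x|\Delta U\ge\Phi\big(\tfrac12-C_2(1-\theta^2)\big).$$

Moreover,
$$\nabla U=Fe_n+O(\Phi),\qquad|x||D^2U|\le C\Phi,\qquad|x|\partial_np=\delta(1-\theta^2)-\delta'\theta^2 .$$
Since $\delta'\le0$, it follows that $|x|\nabla p\cdot\nabla U\ge\Phi(1-\theta^2-C\delta)$.

Take $F_0=2e^{C_2}$. For large $s_0$ we have $F/2\le|\nabla U|\le2F$, so $C_2\le\log|\nabla U|\le\log(2F)$. Hence
$$|x|\mathcal LU\ge\Phi\big(\tfrac12-C\delta-C\delta\log(2F)\big).$$
Because $\delta\le1/s$ and $F\le F_0s$, the right side is positive if $s_0$ is large.

Thus $U$ is a subsolution in $B_R^+$. It lies in $W^{1,q}$ for all finite $q$ and vanishes on $\{x_n=0\}$. Let $v$ be the solution in $B_R^+$ with boundary values $U$. By comparison, $Fx_n\le U\le v\le\sup U$. Since $F\ge1$ and $F\to\infty$ as $x\to0$, this proves (a).

### (b) Failure of the Osgood condition

**The exponent.** For integers $k\ge k_0$, with $k_0$ large, put
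$$\rho_k=k^{-2}+\min\{t:\omega(t)\ge5/k\}.$$
The sum of the minima is at most $\int_0^1\#\{k\geq 1:\omega(t)<5/k\}\,dt\le5\int_0^1dt/\omega(t)$, which is finite. So we may define $y_k=3\sum_{j\ge k}\rho_j$ and assume $R:=y_{k_0}\le1/4$.

Divide $[y_{k+1},y_k]$, from left to right, into intervals $I_k^1,I_k^2,I_k^3$ of length $\rho_k$. Let $p=p(x_n)$ rise linearly from $2$ to $2+5/k$ on $I_k^1$, return linearly to $2$ on $I_k^2$, and equal $2$ elsewhere.

Since $5/k\le\omega(\rho_k)$ and $\omega$ is concave, each of these tent functions has modulus $\omega$. Hence so does their supremum $p-2$. Since $\rho_k\ge k^{-2}$, the exponent is also $\frac12$-Hölder.

**A supersolution.** Let $\psi$ be continuous on $(0,R]$ and linear on each $I_k^j$, with $\psi(y_k)=-k^2$ and with increments
$$4k,\qquad-6k,\qquad4k+1$$
on $I_k^1,I_k^2,I_k^3$ respectively. Put
$$f(y)=\int_0^ye^{\psi},\qquad V(x)=f(x_n)\cos x_1\quad\text{in }B_R^+ .$$
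On $[y_{k+1},y_k]$ we have $-k^2-4k-1\le\psi\le-(k-1)^2$ and $f\le e^{-(k-1)^2}$. So $\log|\nabla V|=-k^2+O(k)$ there.

The mixed derivative term in $\mathcal LV$ satisfies
$$2(p-2)\nu_1\nu_n\,\partial_1\partial_nV\le2V\tan^2x_1\le V/2 .$$
Also $\partial_1^2V=-V$. With $b=1+(p-2)\nu_n^2\in[1,1+5/k]$, it follows that
$$\frac{\mathcal LV}{\cos x_1}\le f'\big(b\psi'+p'\log|\nabla V|\big)-\frac f2 .$$
For large $k_0$, the right side is negative on each of the three intervals:

- On $I_k^1$ the bracket is at most $(4k-5k+O(1))/\rho_k<0$.
- On $I_k^2$ the bracket is at most $(-6k+5k+O(1))/\rho_k<0$.
- On $I_k^3$ the right side equals $f''-f/2$. There $f''\le5ke^{-k^2}/\rho_k$, while $f\ge\int_{I_k^1}e^\psi\ge\rho_ke^{-(k-1)^2}/(8k)$. So $f''/f\le40k^6e^{1-2k}<1/2$.

Thus $V$ is a supersolution in $B_R^+$. The solution $v$ with boundary values $V$ satisfies $0\le v\le V$ and $v\not\equiv0$. In $B_R^+$ the exponent is locally Lipschitz, so the strong minimum principle holds there [HHLT], and $v>0$.

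For $x_n\in[y_{k+1},y_k]$ we have $x_n\ge3/(k+1)$ and $v\le e^{-(k-1)^2}$. Hence $v=O(x_n^N)$ for every $N$.

Finally, extend $V$ by zero to $B_R$. The extension is $C^1$ and its gradient vanishes on $\{x_n=0\}$, so it is a supersolution in $B_R$. The solution in $B_R$ with boundary values $V$ lies between $0$ and $V$. It vanishes on the lower half-ball but is not identically zero. So the strong minimum principle fails for this exponent. ∎

## References

[AL] T. Adamowicz, N. L. P. Lundström, *The boundary Harnack inequality for variable exponent p-Laplacian, Carleson estimates, barrier functions and p(·)-harmonic measures*, arXiv:1405.2678.

[Al] Yu. A. Alkhutov, *The Harnack inequality and the Hölder property of solutions of nonlinear elliptic equations with a nonstandard growth condition*, Differential Equations 33 (1997).

[AK] Yu. A. Alkhutov, O. V. Krasheninnikova, *Continuity at boundary points of solutions of quasilinear elliptic equations with a nonstandard growth condition*, Izv. Math. 68 (2004).

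[AJ] B. Avelin, V. Julin, *A Carleson type inequality for fully nonlinear elliptic equations with non-Lipschitz drift term*, arXiv:1508.06403.

[DHHR] L. Diening, P. Harjulehto, P. Hästö, M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Springer, 2011.

[H] T. Hara, *Boundary Harnack principle for p-harmonic functions on uniform domains*, arXiv:2612.00618.

[HHLT] P. Harjulehto, P. Hästö, V. Latvala, O. Toivanen, *The strong minimum principle for quasisuperminimizers of non-standard growth*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 731–742.

[LN1] J. Lewis, K. Nyström, *Boundary behaviour for p harmonic functions in Lipschitz and starlike Lipschitz ring domains*, Ann. Sci. École Norm. Sup. 40 (2007).

[LN2] J. Lewis, K. Nyström, *Boundary behavior and the Martin boundary problem for p harmonic functions in Lipschitz domains*, Ann. of Math. 172 (2010), 1907–1948.

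[LOS] N. L. P. Lundström, M. Olofsson, J. Singh, *Estimates for viscosity solutions of fully nonlinear equations near smooth boundaries*, arXiv:2506.12477.

[W] N. Wolanski, *Local bounds, Harnack inequality and Hölder continuity for divergence type elliptic equations with non-standard growth*, arXiv:1309.2227.
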